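\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,esint,amsthm,amssymb}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Convergence Rates for Mixed Problems in Periodic Elasticity:\\
A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen and Zhuge stated an $O(\e)$ error estimate in $L^2$ for periodic systems of
elasticity with mixed boundary conditions, the Dirichlet part being any closed set with
nonempty interior. We show that this statement is false, even for smooth domains,
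coefficients and data. We then prove the estimate, by a short energy argument, in every
Lipschitz domain in which the Dirichlet and Neumann parts meet along a Lipschitz
interface.
\end{abstract}

\section{Introduction and main results}

We study the $L^2$ error in the homogenization of the elasticity operators
\[
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\]
in $\rd$, $d\ge2$. The tensor $A=(a_{ij}^{\alpha\beta}(y))$ is real, measurable and
$\Z^d$-periodic, and there are $\kappa_1,\kappa_2>0$ such that
\begin{equation}\label{elasticity}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\kappa_1|\xi+\xi^T|^2\le A\xi\cdot\xi\le\kappa_2|\xi|^2
\quad\text{for all }\xi\in\R^{d\times d}.
\end{equation}
We write $h^\e(x)=h(x/\e)$, and denote the homogenized tensor by $\widehat A$.

Let $\Omega$ be a bounded Lipschitz domain with outward normal $n$. Let
$D\subset\partial\Omega$ be closed with nonempty interior in $\partial\Omega$, and put
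$N=\partial\Omega\setminus D$. The space $H^1_D$ is the closure of
$C_0^\infty(\rd\setminus D;\rd)$ in $H^1(\Omega;\rd)$. Given $F\in(H^1_D)'$,
$f\in H^1(\Omega;\rd)$ and $g\in H^{-1/2}(\partial\Omega;\rd)$, let $u_\e$ be the weak
solution of
\begin{equation}\label{mixed}
\cL_\e u_\e=F\ \text{ in }\Omega,\qquad u_\e=f\ \text{ on }D,\qquad
n\cdot A^\e\nabla u_\e=g\ \text{ on }N,
\end{equation}
and let $u_0$ solve the same problem with $\widehat A$ in place of $A^\e$. Subtracting the
two weak formulations, we find that $u_\e-u_0\in H^1_D$ and
\begin{equation}\label{error-eq}
\int_\Omega A^\e\nabla(u_\e-u_0)\cdot\nabla\varphi
=\int_\Omega(\widehat A-A^\e)\nabla u_0\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H^1_D.
\end{equation}
Every $u_0\in H^2(\Omega;\rd)$ arises in this way: take
$F=-\dv(\widehat A\nabla u_0)$, $f=u_0$ and $g=n\cdot\widehat A\nabla u_0$. The estimate in
question is
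\begin{equation}\label{optimal}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\,\e\,\norm{u_0}_{H^2(\Omega)}.
\end{equation}

For pure Dirichlet or Neumann conditions, (\ref{optimal}) is due to Griso \cite{Griso} for
scalar equations and to Suslina \cite{Su1,Su2} for systems in smooth domains. Shen
\cite{Sh} extended it to Lipschitz domains; see also the monograph \cite{Sh-book}. Among
recent works that allow mixed conditions, Senik \cite{Senik} obtains rates under regularity
hypotheses on the effective problem and its adjoint, and Ming and Yu \cite{MY} prove a
first-order estimate for the effective matrix computed from a planar scalar cell problem.

The main theorem of Shen and Zhuge \cite[Theorem 1.1]{SZ} asserts (\ref{optimal}) for every
$C^{1,1}$ domain and every closed $D$ with nonempty interior. In that generality the
assertion is false.

\begin{thm}\label{thm-counter}
For each $d\ge2$ there exist a smooth periodic $A$ satisfying (\ref{elasticity}), a bounded
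$C^\infty$ domain $\Omega$, a closed set $D\subset\partial\Omega$ with nonempty interior,
and $u_0\in C^\infty(\overline\Omega;\rd)$ such that
\[
\limsup_{\e\to0}\ \e^{-1}\norm{u_\e-u_0}_{L^2(\Omega)}=\infty.
\]
\end{thm}

Remark \ref{rmk-gap} locates the gap in \cite{SZ}. Some further hypothesis is therefore
needed, and we place it on $\Gamma=D\cap\overline N$. We say that $D$ has a \emph{Lipschitz
interface} if each $x_0\in\Gamma$ has an open neighborhood $U$ and a bi-Lipschitz map
$\Phi$ of $U$ onto $(-1,1)^d$ such that $\Phi(x_0)=0$ and, within this cube,
\[
\Phi(U\cap\Omega)=\{y_d>0\},\qquad \Phi(U\cap D)=\{y_d=0,\ y_1\ge0\}.
\]
This is a form of Gr\"oger's condition \cite{Groger}. It is vacuous if $\Gamma=\emptyset$,
and for $d=2$ it holds whenever $D$ is a finite union of nondegenerate closed arcs. The
corrected theorem no longer needs the $C^{1,1}$ assumption.

\begin{thm}\label{thm-main}
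Let $\Omega$ be a bounded Lipschitz domain, and let $D\subset\partial\Omega$ be a closed
set with nonempty interior and Lipschitz interface. If $u_0\in H^2(\Omega;\rd)$, then
(\ref{optimal}) holds with $C=C(d,\kappa_1,\kappa_2,\Omega,D)$.
\end{thm}

The same argument shows what remains true for an arbitrary $D$.

\begin{thm}\label{thm-general}
Let $\Omega$ be a bounded Lipschitz domain, and let $D\subset\partial\Omega$ be any closed
set with nonempty interior. If $u_0\in H^2(\Omega;\rd)$, then
\[
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\,\e\,\bigg\{\norm{u_0}_{H^2(\Omega)}
+\Big\|\frac{\nabla u_0}{\e+\dist(\cdot,\Gamma)}\Big\|_{L^2(\Omega)}\bigg\},
\]
with $C=C(d,\kappa_1,\kappa_2,\Omega,D)$. The last term is absent if $\Gamma=\emptyset$.
\end{thm}

The proof works with a single auxiliary function, the solution $\rho$ of
$\cL_\e\rho=u_\e-u_0$ with zero mixed boundary data. There are two steps. Averaging
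$(\widehat A-A^\e)\nabla\rho$ against a tent function reduces the error to the strain of
$\rho$ in a boundary layer of width $O(\e)$ (Lemma \ref{lem-average}). Comparing $\rho$
with its translate by one lattice vector bounds that strain (Lemma \ref{lem-rellich}). When
$\Gamma=\emptyset$ these two lemmas are essentially the whole proof. Otherwise a power of
the distance to $\Gamma$ is inserted as a weight. In contrast with
\cite{Su1,Su2,Sh,Sh-book,SZ}, we need no flux correctors, no $H^1$ estimate for a two-scale
expansion, no homogenized dual problem, and no boundary regularity theory for
$\widehat A$.

Several ingredients have antecedents. Duality is used in all the works just cited, and its
combination with a boundary layer estimate for $\rho$ comes from \cite{Sh}. The identity
behind Lemma \ref{lem-average} is that of Tartar's oscillating test functions. Steklov
averaging was brought to this subject by Zhikov and Pastukhova \cite{ZP}, and the tent
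function is the kernel of the iterated Steklov average used in \cite{Pas}. Rellich
identities with a difference over one period appear in Kenig and Shen \cite{KS}, and our
test function is that of Savar\'e's translation method \cite{Savare}. It is pointed out in
\cite{Sh} that the method of \cite{KS} is hard to apply to elasticity, because boundary
layers have no uniform Korn inequality. We avoid this obstacle since the tent function
reproduces rigid displacements, so that only the strain has to be estimated in the layer.
Finally, summing local Rellich estimates over Whitney balls away from $\Gamma$, with a
small gain of integrability to make the sum converge, is the strategy of Ott and Brown
\cite{OB} for the Laplacian.

\section{Preliminaries}

Constants $C,c>0$ never depend on $\e$. We write
$\nabla^su=\frac12(\nabla u+(\nabla u)^T)$ for the strain, and $\mathcal R$ for the space
of rigid displacements, that is, affine maps with zero strain. We use Korn's inequality in
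two standard forms \cite[Chapter I, \S2]{OSY}:
\begin{align}
\norm{u}_{H^1(\Omega)}&\le C\norm{\nabla^su}_{L^2(\Omega)}
&&\text{for }u\in H^1_D,\label{korn1}\\
\min_{p\in\mathcal R}\norm{u-p}_{L^2(Q_x)}&\le C\e\norm{\nabla^su}_{L^2(Q_x)}
&&\text{for }u\in H^1(Q_x;\rd),\label{korn2}
\end{align}
where $Q_x=x+(-\e,\e)^d$. By (\ref{korn1}) and (\ref{error-eq}),
$\norm{u_\e-u_0}_{H^1(\Omega)}\le C\norm{\nabla u_0}_{L^2(\Omega)}$, so we may assume that
$\e\le1$.

Let $\Sigma_t=\{x\in\rd:\dist(x,\partial\Omega)<t\}$ and $\Omega_t=\Omega\cap\Sigma_t$.
Integration along vertical lines in boundary charts gives the trace inequalities
\begin{equation}\label{trace}
\int_{\partial\Omega}|f|\le C\norm{f}_{W^{1,1}(\Omega)},\qquad
\int_{\Sigma_t}|f|\le Ct\norm{f}_{W^{1,1}(\rd)}.
\end{equation}

Let $Q=(0,1)^d$. For a constant matrix $\xi$, the corrector $\chi_\xi$ is the periodic
$H^1_{\rm loc}$ solution of $\dv A(\xi+\nabla\chi_\xi)=0$ with mean zero, and
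$\widehat A\xi=\int_QA(\xi+\nabla\chi_\xi)$. Hence
\[
B_\xi=\widehat A\xi-A(\xi+\nabla\chi_\xi)
\]
is periodic and divergence free, and has mean zero. We recall from \cite{OSY} that
$\norm{\chi_\xi}_{H^1(Q)}+\norm{B_\xi}_{L^2(Q)}\le C|\xi|$ and that $\widehat A$ also
satisfies (\ref{elasticity}). In particular,
$|A\xi|+|\widehat A\xi|\le C|\xi+\xi^T|$.

Let $S_\e$ be convolution with $\e^{-d}K(\cdot/\e)$, where
$K(y)=\prod_{i=1}^d(1-|y_i|)_+$ is the tent function, and set
\[
M_\e u(x)=\Big(\fint_{Q_x}|u|^2\Big)^{1/2}.
\]
Fubini's theorem and Minkowski's inequality give
\begin{equation}\label{S1}
\norm{M_\e u}_{L^2(\rd)}=\norm{u}_{L^2(\rd)},\qquad
\norm{u-S_\e u}_{L^2(\rd)}\le C\e\norm{\nabla u}_{L^2(\rd)}.
\end{equation}
If $f$ is periodic, the Cauchy--Schwarz inequality on $Q_x$ gives
\begin{equation}\label{S2}
|S_\e(f^\e u)(x)|\le C\norm{f}_{L^2(Q)}M_\e u(x).
\end{equation}
Next, $\sum_{k\in\Z^d}K(y+k)\,p(y+k)=p(0)$ for every affine $p$. (In one variable this
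reads $(1-y)p(y)+y\,p(y-1)=p(0)$ for $0\le y\le1$; now take products.) Splitting the
convolution integral into periods, we obtain
\begin{equation}\label{S3}
S_\e(f^\e p)=p\int_Qf\qquad\text{for $f$ periodic and $p$ affine.}
\end{equation}

Our weight is
\[
\omega(x)=\e+\min\{1,\dist(x,\Gamma)\},
\]
with $\omega=\e+1$ if $\Gamma=\emptyset$. Thus $\e\le\omega\le2$ and $|\nabla\omega|\le1$.
The hypothesis on the interface enters only through the following Hardy inequalities.

\begin{lem}\label{lem-hardy}
Suppose that $D$ has a Lipschitz interface, and let $0<\sigma\le1/2$. Then
\begin{align}
\norm{\omega^{-1}v}_{L^2(\Omega)}&\le C\norm{v}_{H^1(\Omega)}
&&\text{for }v\in H^1_D,\label{hardy1}\\
\norm{\omega^{\sigma-1}v}_{L^2(\Omega)}&\le C_\sigma\norm{v}_{H^1(\Omega)}
&&\text{for }v\in H^1(\Omega).\label{hardy2}
\end{align}
\end{lem}

\begin{proof}
Away from $\Gamma$ the weights are bounded, so it suffices to work near the origin of a
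chart $\Phi$. Let $(r,\vartheta)$ be polar coordinates in the $(y_1,y_d)$-plane. Then
$\omega\ge cr$, the domain is $\{0<\vartheta<\pi\}$, and $D$ is $\{\vartheta=0\}$. If
$v\in C_0^\infty(\rd\setminus D;\rd)$, then
$\int_0^\pi|v|^2d\vartheta\le Cr^2\int_0^\pi|\nabla v|^2d\vartheta$ on each half-circle,
which gives (\ref{hardy1}). On each half-disc, $r^{2\sigma-2}\in L^p$ for some $p>1$, and
$H^1$ embeds in $L^{2p'}$. H\"older's inequality and integration in the remaining variables
give (\ref{hardy2}).
\end{proof}

\section{Estimates for the dual problem}

Throughout this section $G\in L^2(\Omega;\rd)$, and $\rho\in H^1_D$ is the solution of
\begin{equation}\label{dual}
\int_\Omega A^\e\nabla\rho\cdot\nabla\varphi=\int_\Omega G\cdot\varphi
\qquad\text{for all }\varphi\in H^1_D.
\end{equation}
By (\ref{korn1}), $\norm{\rho}_{H^1(\Omega)}\le C\norm{G}_{L^2(\Omega)}$. The functions
$G$, $\rho$, $\nabla\rho$ and $\nabla^s\rho$ are each extended by zero outside $\Omega$.
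Only Lemma \ref{lem-energy} requires a Lipschitz interface.

\begin{lem}\label{lem-average}
Let $T=(\widehat A-A^\e)\nabla\rho$. For every $V\in H^1(\rd;\R^{d\times d})$,
\[
\Big|\int_\Omega V\cdot T\Big|\le C\e\norm{V}_{H^1(\rd)}\norm{G}_{L^2(\Omega)}
+C\int_{\Sigma_{2d\e}}|V|\,M_\e(\nabla^s\rho).
\]
\end{lem}

\begin{proof}
Fix a matrix $\xi$ with $|\xi|=1$, and write $\chi=\chi_\xi$ and $B=B_\xi$. The symmetry of
$A$ and $\widehat A$, together with $\dv B^\e=0$ and $-\dv(A^\e\nabla\rho)=G$, gives
\[
\xi\cdot T=B^\e\cdot\nabla\rho+A^\e\nabla\rho\cdot\nabla(\e\chi^\e)
=\dv\big(B^\e\rho+\e(A^\e\nabla\rho)\chi^\e\big)+\e\,G\cdot\chi^\e
\]
in the sense of distributions in $\Omega$. Therefore, on the set of $x$ with
$\overline{Q_x}\subset\Omega$,
\[
\xi\cdot S_\e T=\dv J+\e S_\e(G\cdot\chi^\e),\qquad
J=S_\e(B^\e\rho)+\e S_\e\big((A^\e\nabla\rho)\chi^\e\big).
\]
Since $B$ has mean zero, (\ref{S3}) shows that $S_\e(B^\e\rho)=S_\e(B^\e(\rho-p))$ for
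every $p\in\mathcal R$. For each $x$ we choose $p$ by (\ref{korn2}). Then (\ref{S2}) yields
\[
|J|\le C\e M_\e(\nabla^s\rho),\qquad |S_\e(G\cdot\chi^\e)|\le CM_\e G.
\]

Choose a Lipschitz function $0\le\theta\le1$ that equals $1$ on
$\Omega\setminus\Omega_{2d\e}$, vanishes outside $\Omega\setminus\Omega_{d\e}$, and
satisfies $|\nabla\theta|\le1/\e$. Let $\xi$ run over the standard basis and integrate by
parts, to get
\[
\Big|\int_{\rd}\theta V\cdot S_\e T\Big|
\le C\e\int_{\rd}\big\{|\nabla(\theta V)|\,M_\e(\nabla^s\rho)+|V|\,M_\e G\big\}.
\]
By (\ref{S1}), this is bounded by the right-hand side of the lemma. As $K$ is even,
\[
\int_\Omega V\cdot T=\int_{\rd}\theta V\cdot S_\e T
+\int_{\rd}(V-S_\e V)\cdot T+\int_{\rd}(1-\theta)V\cdot S_\e T.
\]
The second integral is at most $C\e\norm{V}_{H^1(\rd)}\norm{G}_{L^2(\Omega)}$ by
(\ref{S1}). In the third, the integrand vanishes outside $\Sigma_{2d\e}$, and
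$|S_\e T|\le CM_\e(\nabla^s\rho)$ because $|T|\le C|\nabla^s\rho|$.
\end{proof}

We next estimate the strain in the boundary layer.

\begin{lem}\label{lem-rellich}
There are $C_0>0$ and $c_0\in(0,1/4)$, depending only on $\Omega$, such that if
$x_0\in\partial\Omega$ and $C_0\e\le R\le c_0\min\{1,\dist(x_0,\Gamma)\}$, then
\begin{equation}\label{rellich}
\int_{\Omega_{3d\e}\cap B(x_0,R)}|\nabla^s\rho|^2
\le C\e\int_{\Omega\cap B(x_0,4R)}\big\{R^{-1}|\nabla\rho|^2+R|G|^2\big\}.
\end{equation}
\end{lem}

\begin{proof}
Write $U_j=B(x_0,jR)$. If $c_0$ is small, then $\Omega\cap U_5=\{t>0\}\cap U_5$, where $t$
is the height above a Lipschitz graph in some unit direction $\nu$. Thus
$t(x+s\nu)=t(x)+s$, and $t$ is $L$-Lipschitz with $L=L(\Omega)\ge1$. Moreover,
$\partial\Omega\cap U_5$ lies in a connected piece of $\partial\Omega$ that misses
$\Gamma$, so it is contained either in $D$ or in $N$.

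Choose $h\in\e\Z^d$ with $|h-4dL\e\nu|\le d\e$. With $C_0=5dL$ we have $|h|\le R$, and
$t(x+sh)\ge t(x)+3dL\e s$ for $s\ge0$. Consequently:
\begin{itemize}
\item[(a)] if $x\in\Omega\cap U_3$, then the segment $[x,x+h]$ lies in $\Omega\cap U_4$;
\item[(b)] if $x\in\Omega_{3d\e}\cap U_1$, then $x-h\in U_2\setminus\overline\Omega$.
\end{itemize}
Put $\tau=h$ in the Neumann case and $\tau=-h$ in the Dirichlet case, and let
\[
w=\rho(\cdot+\tau)-\rho,\qquad E=A^\e\nabla\rho\cdot\nabla\rho.
\]
Take $\eta\in C_0^\infty(U_3)$ with $0\le\eta\le1$, $\eta=1$ on $U_2$ and
$|\nabla\eta|\le2/R$. Then
\[
\eta w\in H^1_D,\qquad
\norm{w}_{L^2(\Omega\cap U_3)}\le|h|\,\norm{\nabla\rho}_{L^2(\Omega\cap U_4)}.
\]
In the Neumann case this follows from (a). In the Dirichlet case the zero extension of
$\rho$ belongs to $H^1(U_4)$, and both $\rho$ and $\rho(\cdot-h)$ vanish in
$U_3\setminus\Omega$.

Since $A^\e$ is symmetric and $\tau$-periodic,
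\[
E(\cdot+\tau)-E-A^\e\nabla w\cdot\nabla w=2A^\e\nabla\rho\cdot\nabla w
\qquad\text{in }\Omega\cap U_3.
\]
Multiply by $\eta$, integrate over $\Omega$, and use (\ref{dual}) with $\varphi=\eta w$.
The result is
\begin{align*}
&\int_{\rd\setminus\Omega}\eta\,E(\cdot+\tau)+\int_\Omega\eta\,A^\e\nabla w\cdot\nabla w\\
&\qquad=\int_\Omega\big(\eta(\cdot-\tau)-\eta\big)E
+2\int_\Omega A^\e\nabla\rho\cdot(\nabla\eta\otimes w)-2\int_\Omega\eta\,G\cdot w.
\end{align*}
As $|h|\le C\e$, the right-hand side is bounded by that of (\ref{rellich}). Both integrals
on the left are nonnegative, and by (b) one of them is at least
$\int_{\Omega_{3d\e}\cap U_1}E$. It is the first in the Neumann case. It is the second in
the Dirichlet case, where $w=-\rho$ on $\Omega_{3d\e}\cap U_1$. Since
$E\ge4\kappa_1|\nabla^s\rho|^2$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-layer}
For $0\le\sigma\le1/2$,
\[
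\int_{\Omega_{3d\e}}\omega^{1-2\sigma}|\nabla^s\rho|^2
\le C\e\int_\Omega\big\{\omega^{-2\sigma}|\nabla\rho|^2+|G|^2\big\}.
\]
\end{lem}

\begin{proof}
Fix a large constant $C_1$. On the set where $\omega\le C_1\e$ there is nothing to prove.
Any other point of $\Omega_{3d\e}$ lies in a ball $B(x_0,R/5)$, where $x_0$ is a nearest
boundary point and $R=c_0\,\omega(x_0)/2$, and Lemma \ref{lem-rellich} applies to
$(x_0,R)$. By Vitali's lemma we may select disjoint balls $B(x_0,R/5)$ such that the balls
$B(x_0,R)$ cover all these points. On $B(x_0,4R)$ the weight $\omega$ is comparable to $R$,
so these larger balls have bounded overlap. Multiply (\ref{rellich}) by $R^{1-2\sigma}$ and
sum.
\end{proof}

\begin{lem}\label{lem-energy}
If $D$ has a Lipschitz interface, there is $\sigma\in(0,1/2]$, depending only on $d$,
$\kappa_1$, $\kappa_2$, $\Omega$ and $D$, such that
$\norm{\omega^{-\sigma}\nabla\rho}_{L^2(\Omega)}\le C\norm{G}_{L^2(\Omega)}$.
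\end{lem}

\begin{proof}
Let $v=\omega^{-\sigma}\rho\in H^1_D$ and $Y=\nabla(\omega^{-\sigma})\otimes\rho$, so that
$|Y|\le\sigma|v|/\omega$. By symmetry,
$A^\e\nabla v\cdot\nabla v=A^\e\nabla\rho\cdot\nabla(\omega^{-\sigma}v)+A^\e Y\cdot Y$.
Integrating, and using (\ref{korn1}), (\ref{dual}) and $\omega^{-\sigma}\le2/\omega$, we
get
\[
c\norm{v}_{H^1(\Omega)}^2\le2\norm{G}_{L^2(\Omega)}\norm{v/\omega}_{L^2(\Omega)}
+\kappa_2\sigma^2\norm{v/\omega}_{L^2(\Omega)}^2.
\]
For small $\sigma$, (\ref{hardy1}) now gives
$\norm{v}_{H^1(\Omega)}\le C\norm{G}_{L^2(\Omega)}$. It remains to note that
$\omega^{-\sigma}\nabla\rho=\nabla v-Y$ and to apply (\ref{hardy1}) once more.
\end{proof}

\section{Convergence rates in $L^2(\Omega)$}

\begin{proof}[\bf Proof of Theorems \ref{thm-main} and \ref{thm-general}]
Let $0\le\sigma\le1/2$. Extend $\nabla u_0$ to a function $V$ on $\rd$ in the usual way, by
vertical reflection in boundary charts and a partition of unity. Reflection moves a point
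$x$ by at most $C\dist(x,\partial\Omega)$, so it increases $\omega$ by at most a constant
factor. Hence
\[
\norm{V}_{H^1(\rd)}+\norm{\omega^{\sigma-1}V}_{L^2(\rd)}\le CX,\qquad
X=\norm{u_0}_{H^2(\Omega)}+\norm{\omega^{\sigma-1}\nabla u_0}_{L^2(\Omega)}.
\]
Let $\rho$ solve (\ref{dual}) with $G=u_\e-u_0$. Take $\varphi=G$ in (\ref{dual}) and
$\varphi=\rho$ in (\ref{error-eq}). By Lemma \ref{lem-average},
\begin{equation}\label{final0}
\norm{G}_{L^2(\Omega)}^2=\int_\Omega V\cdot T
\le C\e X\norm{G}_{L^2(\Omega)}+C\int_{\Sigma_{2d\e}}|V|\,M_\e(\nabla^s\rho).
\end{equation}
The second inequality in (\ref{trace}), applied to $f=\omega^{2\sigma-1}|V|^2$, gives
\[
\int_{\Sigma_{2d\e}}\omega^{2\sigma-1}|V|^2
\le C\e\int_{\rd}\big\{\omega^{2\sigma-2}|V|^2+|\nabla V|^2\big\}\le C\e X^2.
\]
On each cube $Q_x$ the weight $\omega$ is comparable to $\omega(x)$. Fubini's theorem and
Lemma \ref{lem-layer} therefore give
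\[
\int_{\Sigma_{2d\e}}\omega^{1-2\sigma}\big(M_\e(\nabla^s\rho)\big)^2
\le C\e\int_\Omega\big\{\omega^{-2\sigma}|\nabla\rho|^2+|G|^2\big\}.
\]
Applying the Cauchy--Schwarz inequality in (\ref{final0}), we arrive at
\begin{equation}\label{final}
\norm{G}_{L^2(\Omega)}^2\le C\e X
\big\{\norm{G}_{L^2(\Omega)}+\norm{\omega^{-\sigma}\nabla\rho}_{L^2(\Omega)}\big\}.
\end{equation}
With $\sigma=0$, the energy estimate for $\rho$ turns (\ref{final}) into Theorem
\ref{thm-general}. If $D$ has a Lipschitz interface, take $\sigma$ from Lemma
\ref{lem-energy}. Then $X\le C\norm{u_0}_{H^2(\Omega)}$ by (\ref{hardy2}), and
(\ref{final}) gives Theorem \ref{thm-main}.
\end{proof}

\begin{rmk}
{\rm The proof also gives (\ref{optimal}) for the Neumann problem $D=\emptyset$, if $u_\e$
and $u_0$ are orthogonal to $\mathcal R$ in $L^2(\Omega;\rd)$. Indeed, then
$G\perp\mathcal R$, so (\ref{dual}) has a solution $\rho\perp\mathcal R$ with
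$\norm{\rho}_{H^1(\Omega)}\le C\norm{G}_{L^2(\Omega)}$, and we take $\sigma=0$.}
\end{rmk}

\section{A counterexample}

The idea is to give the boundary the shape of a shallow sawtooth, of height $\e/4$, inside
one layer of a laminate. On each rising side the error $u_\e-u_0$ is driven by a force of
size $\e$, always in the same direction. The opposing forces would act on the falling
sides, but we put those into $D$ and make them so short that their capacity is negligible.
The net force is then $\e$ times the number of teeth.

\begin{proof}[\bf Proof of Theorem \ref{thm-counter}]
Write $x=(x',x_d)$ and $x'=(x_1,x'')$, where $x''$ is omitted if $d=2$.

\medskip\noindent\emph{Step 1: the coefficients.}
Let $b\in C^\infty(\R)$ be $1$-periodic with mean zero, $|b|\le1$, and $b=1$ on $[0,1/4]$.
Let $\phi$ be a primitive of $b$; it is bounded. Define
\[
A(y)\xi=\xi+\xi^T+b(y_d)\,\xi_1^1\,e_1\otimes e_1.
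\]
Then (\ref{elasticity}) holds with $\kappa_1=1/4$ and $\kappa_2=3$. Since $\dv(A\xi)=0$ for
every constant $\xi$, the correctors vanish and $\widehat A\xi=\xi+\xi^T$.

\medskip\noindent\emph{Step 2: the domain and the set $D$.}
Fix pairwise disjoint open intervals $J_k\subset(0,1)$, $k\ge1$, and open intervals $I_k$
with $\overline{I_k}\subset J_k$. For each $k$ make the following choices, in order.
\begin{itemize}
\item[(i)] Take a nonzero $v_k\in C_0^\infty(I_k\times(-1,1)^{d-2})$ with
$\norm{v_k}_{C^{k+1}}\le1$. Put
\[
V_k=\partial_1v_k,\qquad a_k=\frac12\int_{\R^{d-1}}V_k^2\,dx'\in(0,C],\qquad
m_k=k\,a_k^{-3}.
\]
\item[(ii)] Let $P_k$ be the finite set $\overline{I_k}\cap(4m_k)^{-1}\Z$. Points of the
plane have zero capacity, so logarithmic cutoffs in small discs give
$\zeta_k\in C^\infty(\R^2;[0,1])$ that vanishes near $P_k\times\{0\}$ and satisfies
\[
\norm{\nabla\zeta_k}_{L^2(\R^2)}\le1,\qquad
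\int_{\R^{d-1}}V_k(x')^2\,\zeta_k(x_1,0)\,dx'\ge a_k.
\]
Let $Z_k$ be a union of nondegenerate closed intervals, one centered at each point of
$P_k$, so short that $\zeta_k$ vanishes near $Z_k\times\{0\}$.
\item[(iii)] The set $I_k\setminus Z_k$ is a finite union of open intervals with disjoint
closures, each of length less than $1/(4m_k)$. So we can choose $H_k\in C_0^\infty(J_k)$
with $0\le H_k\le1/4$ and $H_k'=m_k$ on $I_k\setminus Z_k$.
\item[(iv)] Take $0<\e_k\le2^{-k}$ with $\e_k\norm{H_k}_{C^k}\le2^{-k}$.
\end{itemize}
Then $H=\sum_k\e_kH_k$ belongs to $C_0^\infty(\R)$, with $0\le H\le1/4$ and $|H'|\le1$. Let
$\Omega$ be any bounded $C^\infty$ domain that coincides with $\{x_d>H(x_1)\}$ in the cube
$(-2,2)^d$, and define
\[
N=\Big\{(x',H(x_1)):\ x_1\in\bigcup_k(I_k\setminus Z_k),\ x''\in(-1,1)^{d-2}\Big\},
\qquad D=\partial\Omega\setminus N.
\]
The set $N$ is open in $\partial\Omega$, and $D$ is closed with nonempty interior. Now that
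$\Omega$ and $D$ are fixed, constants may depend on them, but not on $k$.

\medskip\noindent\emph{Step 3: the equation for the error.}
Take $\e=\e_k$ and $u_0=v_k(x')e_1$, and let $z=(u_\e-u_0)/\e\in H^1_D$. For
$\varphi\in C_0^\infty(\rd\setminus D;\rd)$, (\ref{error-eq}) and an integration by parts
in $x_1$ give
\begin{align*}
\int_\Omega A^\e\nabla z\cdot\nabla\varphi
&=-\frac1\e\int_\Omega b(x_d/\e)\,V_k\,\partial_1\varphi^1\\
&=-\frac1\e\int_Nb(x_d/\e)\,V_k\,\varphi^1n_1\,dS
+\int_\Omega\partial_d\big[\phi(x_d/\e)\big]\,\partial_1V_k\,\varphi^1.
\end{align*}
At the points of $N$ where $V_k\ne0$ we have $x_d/\e=H_k(x_1)\in[0,1/4]$, so
$b(x_d/\e)=1$. At these points also $n_1\,dS=H'(x_1)\,dx'=\e m_k\,dx'$. In the last
integral we integrate by parts in $x_d$, and use the trace inequality and the bounds on
$\phi$ and $\partial_1V_k$. Since $\varphi=0$ on $D$, it follows that
\begin{equation}\label{force}
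\Big|\int_\Omega A^\e\nabla z\cdot\nabla\varphi+m_k\,\ell_k(\varphi)\Big|
\le C\norm{\varphi}_{H^1(\Omega)},
\end{equation}
where
\[
\ell_k(\varphi)=\int_{\R^{d-1}}V_k(x')\,\varphi^1(x',H(x_1))\,dx'.
\]
By density, (\ref{force}) holds for all $\varphi\in H^1_D$.

\medskip\noindent\emph{Step 4: two test functions.}
Fix $\psi\in C_0^\infty(-2,2)$ with $\psi=1$ on $[0,1]$, and let
\[
\varphi_k(x)=V_k(x')\,\zeta_k\big(x_1,x_d-H(x_1)\big)\,\psi(x_d)\,e_1.
\]
By (i) and (ii), $\varphi_k\in C_0^\infty(\rd\setminus D;\rd)$,
$\norm{\varphi_k}_{H^1(\Omega)}\le C$, and $\ell_k(\varphi_k)\ge a_k$. Thus (\ref{force})
gives $m_ka_k\le C\norm{z}_{H^1(\Omega)}+C$. Since $m_ka_k=ka_k^{-2}\to\infty$, for large
$k$ we have
\begin{equation}\label{H1-large}
\norm{z}_{H^1(\Omega)}\ge c\,m_ka_k\to\infty.
\end{equation}
Next take $\varphi=z$ in (\ref{force}). By (\ref{korn1}), and the first inequality in
(\ref{trace}) with $f=|z|^2$,
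\[
c\norm{z}_{H^1(\Omega)}^2
\le Cm_k\norm{z}_{L^2(\Omega)}^{1/2}\norm{z}_{H^1(\Omega)}^{1/2}+C\norm{z}_{H^1(\Omega)}.
\]
For large $k$ the last term can be absorbed, by (\ref{H1-large}). Hence
\begin{equation}\label{L2-large}
\norm{z}_{L^2(\Omega)}\ge c\,m_k^{-2}\norm{z}_{H^1(\Omega)}^3\ge c\,m_ka_k^3=c\,k.
\end{equation}
As $\norm{v_ke_1}_{H^2(\Omega)}\le C$, this already disproves (\ref{optimal}).

Finally, each map $u_0\mapsto(u_{\e_k}-u_0)/\e_k$ is linear and continuous from the
Fr\'echet space $C^\infty(\overline\Omega;\rd)$ to $L^2(\Omega;\rd)$. The sequence $v_ke_1$
is bounded in that space by (i), so (\ref{L2-large}) shows that these maps are not
equicontinuous. By the Banach--Steinhaus theorem they are unbounded at a single $u_0$.
\end{proof}

\begin{rmk}\label{rmk-gap}
{\rm We use the notation of the arXiv version of \cite{SZ}. The dual functions $\rho_\e$
and $\rho_0$ in Section 4 there solve Neumann problems, and the term
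$J_{32}=-\int_\Omega A^\e\nabla w_\e\cdot\nabla\rho_0$ is said to be treated like $J_{33}$.
The treatment of $J_{33}$ first cuts off the test function near the boundary, because
Lemma 3.5 of \cite{SZ} applies only to test functions in $H^1_D$. For $J_{33}$ the
discarded piece is $O(\e^{1/2})$ in $H^1$. For $J_{32}$ it is of order $\e^{-1/2}$, since
$\rho_0$ need not vanish on $D$. This gap is present for regular $D$ as well. It does not
affect the $O(\e^{1/2})$ estimate in $H^1$ of \cite[Theorem 1.2]{SZ}.}
\end{rmk}

\end{document}
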